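\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ta}{\mathfrak{a}}
\newcommand{\tl}{\mathfrak{l}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\YD}{\mathcal{YD}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\modS}{\mathsf{S}}
\newcommand{\Ex}{\mathsf{\Lambda}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sch}{sch}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
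\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Kil}{Kil}

\theoremstyle{plain}
\newtheorem{ex}{Example}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Modularity and Fusion for Takiff Superalgebras of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The affine Takiff superalgebras of the basic classical Lie superalgebras, and of $\gl(m|n)$, are studied at every order and every non-critical level. The modular transformations of their Verma supercharacters are computed. The fusion product of any two modules in the Kazhdan-Lusztig category is determined and the Verlinde formula is proved. This category is then identified, as a braided tensor category, with a Drinfeld category or with the Yetter-Drinfeld modules of a Nichols algebra in a Drinfeld category. In the case of $\gl(1|1)$ at order two, the fusion conjectures of Babichenko and Ridout follow.
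\end{abstract}

\maketitle

\section{Introduction}

An affine Takiff superalgebra of order $p$ is obtained from an affine Kac-Moody superalgebra by extending scalars to $\CC[\theta]/(\theta^p)$. Such superalgebras admit a Sugawara construction, while their Cartan elements already act non-semisimply on the adjoint module. They are therefore a natural source of logarithmic conformal field theories.

Babichenko and Ridout \cite{BR} proposed this for $p=2$ and analysed one example, that of $\gl(1|1)$. Their main result \cite[Thm.~6]{BR} expresses the S-transform of a typical supercharacter as a Fourier integral of typical supercharacters, the integral being defined by analytic continuation. From it they obtained fusion rules, assuming that fusion is exact and is governed by a continuum Verlinde formula. They also conjectured that fusion commutes with spectral flow and is otherwise induced from the tensor product of finite-dimensional modules, indicating an argument for the latter in a restricted range.

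The Sugawara construction has since been extended to all orders \cite{RR,Q}, and a free field realisation of the example of \cite{BR} was given in \cite{BC}. For ordinary affine $\gl(1|1)$, that is $p=1$, the fusion rules were proved in \cite{CMY} and a correspondence with a quantum group in \cite{CN}. There are now also general theorems that provide a braided tensor structure on $C_1$-cofinite modules \cite{CMOY,Hu} and establish its rigidity under suitable hypotheses \cite{McR}. These theorems do not compute the fusion rules or identify the category. We know of no non-abelian affine Takiff superalgebra for which either has been done rigorously.

Here we treat every basic classical Lie superalgebra, every reductive Lie algebra and every $\gl(m|n)$, at all orders $p\geqslant2$ and all non-critical levels. We extend the modular transformation theorem to this generality, with an absolutely convergent integral (Theorem~\ref{thm:Mod}). For the Kazhdan-Lusztig category $\KL$, we compute the fusion product of any two objects (Theorem~\ref{thm:Fus}) and prove the Verlinde formula (Theorem~\ref{thm:Ver}). Finally, we determine $\KL$ as a braided tensor category (Theorems~\ref{thm:Dr} and~\ref{thm:KL}). For $\gl(1|1)$, the category $\KL$ contains all highest weight modules, so the assumptions and conjectures just recalled all become theorems.

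Several ideas are borrowed. The irreducibility criterion is a parabolic version of Wilson's \cite{W}; related induction equivalences appear in \cite{CT,CW,CHZ}. The treatment of fusion follows Kazhdan and Lusztig \cite{KaLu}, and that of spectral flow is a geometric form of an argument of Li \cite{Li}. The strategy of reconstructing a Nichols algebra from a free field realisation is due to Creutzig, Lentner and Rupert \cite{CLR} and was developed in \cite{CN,LM,CL}. What makes it work in all ranks here is that the roots of a Takiff superalgebra are mutually orthogonal, so that the relevant braidings are unipotent deformations of symmetric ones.

Section~\ref{sec:Tak} fixes the setting and Section~\ref{sec:Rep} describes $\KL$ as an abelian category. Section~\ref{sec:MF} contains the modular transformations, the fusion rules and the Verlinde formula. Section~\ref{sec:KL} identifies the braided category and Section~\ref{sec:GL} makes the results explicit for $\gl(1|1)$.

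\section{Takiff Superalgebras} \label{sec:Tak}

Throughout, $\g$ belongs to one of two classes:
\begin{itemize}
\item[(A)] reductive Lie algebras, and basic classical simple Lie superalgebras with semisimple even part;
\item[(B)] $\gl(m|n)$ with $m,n\geqslant1$, $\mathfrak{sl}(m|n)$ with $m\neq n$, and $\mathfrak{osp}(2|2n)$.
\end{itemize}
Every basic classical simple Lie superalgebra occurs. In case (B), the centre of $\g_{\bar0}$ contains an element $z$ whose adjoint eigenspaces are $\g^0=\g_{\bar0}$ and $\g^{\pm1}$, with $\g^1\oplus\g^{-1}=\g_{\bar1}$. In case (A), we set $z=0$. In both cases, every central element of $\g_{\bar0}$ acts on $\g$ as a multiple of $z$.

Fix $p\geqslant2$ and put $A=\CC[\theta]/(\theta^p)$ and $\ta=\g\otimes A$. In case (B), we write $\ta^j=\g^j\otimes A$ and $d=\dim\ta^1$; in case (A), $d=0$. A \emph{non-critical level} is a list $\kappa_0,\dots,\kappa_{p-1}$ of even supersymmetric invariant forms on $\g$ with $\kappa=\kappa_{p-1}$ non-degenerate. Setting $\kappa_i=0$ for $i\geqslant p$, we obtain two invariant forms on $\ta$:
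\begin{equation}
B(x\theta^i,y\theta^j)=\kappa_{i+j}(x,y),\qquad(\cdot,\cdot)=B+\tfrac12\Kil_\ta .
\end{equation}
The Killing form $\Kil_\ta$ only modifies $\kappa_0$, so both are non-degenerate.

Let $\wh\ta$ be the affinisation of $\ta$ with respect to $B$, let $\wh\ta_\pm$ be spanned by its positive and negative modes, and let $V$ be the universal affine vertex superalgebra. The Sugawara vector built from $(\cdot,\cdot)$ is conformal, with central charge $c_V=p\sdim\g$ \cite{Q}. On vectors annihilated by $\wh\ta_+$, we have $L_0=\frac12C$, where $C$ is the Casimir of $(\cdot,\cdot)$. The tensor dual to $(\cdot,\cdot)$ is $\Omega=\frac12(\Delta C-C\otimes1-1\otimes C)$.

Modules are $\ZZ_2$-graded, morphisms are even, and $\Pi$ denotes parity reversal. The \emph{Kazhdan-Lusztig category} $\KL$ consists of the finitely generated grading-restricted generalised $V$-modules. These are the $C_1$-cofinite ones, meaning that $W/\wh\ta_-W$ is finite-dimensional. No semisimplicity is required of $L_0$ or of the Cartan elements. A finite-dimensional $\ta$-module $M$ induces to the \emph{Weyl module} $\wh M\in\KL$.

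Such an $M$ is the direct sum of the generalised eigenspaces of $\g_{\bar0}\theta^{p-1}$, and these are submodules because $\g\theta^{p-1}$ is an abelian ideal. Taking traces shows that each eigenvalue vanishes on $[\g_{\bar0},\g_{\bar0}]\theta^{p-1}$. It therefore has the form $y\theta^{p-1}\mapsto\kappa(\xi,y)$ with $\xi$ central in $\g_{\bar0}$. Define $z^\vee$ in the centre of $\g_{\bar0}$ by $\ad y=\kappa(z^\vee,y)\ad z$ for central $y$, taking $z^\vee=0$ in case (A). Then
\begin{equation}
\ad\xi=\eps\ad z,\qquad\text{where $\eps$ is the eigenvalue of $z^\vee\theta^{p-1}$.}
\end{equation}
We call $\eps$ the \emph{sector}. The generalised eigenspaces of $z^\vee\theta^{p-1}$ split the finite-dimensional $\ta$-modules into categories $\Rep_\eps\ta$, and likewise define $\Rep_\eps\ta^0$ and $\KL_\eps$. A sector is \emph{resonant} if $\eps\in\ZZ\setminus\{0\}$. In case (A), only $\eps=0$ occurs.

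Choose a Cartan subalgebra $\h$ of $\g$, of dimension $r$, and a positive system for which $\g^1$ is positive. Let $s_\alpha=\sdim\g_\alpha$, $s=\sum_{\alpha>0}s_\alpha$ and $\rho=\frac12\sum_{\alpha>0}s_\alpha\alpha$. Weights are generalised eigenvalues of $\h_A=\h\otimes A$, and we identify $\h_A^*$ with $\h_A$ using $(\cdot,\cdot)$. A root $\alpha$, extended by zero on $\h\otimes\theta A$, corresponds to $h_\alpha\theta^{p-1}$, where $\kappa(h_\alpha,\cdot)=\alpha$. Hence
\begin{equation} \label{eq:Orth}
(\alpha,\beta)=0,\qquad(\lambda,\alpha)=\eps\,\alpha(z)
\end{equation}
for all roots $\alpha,\beta$ and every weight $\lambda$ of a module in $\Rep_\eps\ta$. The root spaces of $\ta$ have superdimension $ps_\alpha$, so the usual computation gives
\begin{equation} \label{eq:Cas}
C=(\lambda-p\rho,\lambda+p\rho)=(\lambda,\lambda)
\end{equation}
on a highest weight vector of weight $\lambda-p\rho$.

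\begin{ex} \label{ex:GL}
Let $\g=\gl(1|1)$, with its standard basis $\mathsf N,\mathsf E,\psi^\pm$, and let $\kappa_i$ be $k_i$ times the supertrace form. Then $z=\mathsf N$ and $z^\vee=\mathsf E/k_{p-1}$. The setting of \cite{BR} is $p=2$, $k_0=k$, $k_1=\tilde k$. If $\lambda$ takes the values $n,e,\tilde n,\tilde e$ on $\mathsf N,\mathsf E,\mathsf N\theta,\mathsf E\theta$, then
\[
\eps=\frac{\tilde e}{\tilde k},\qquad\tfrac12(\lambda,\lambda)=\frac{n\tilde e+\tilde ne}{\tilde k}+\frac{\tilde e^2-k\tilde n\tilde e}{\tilde k^2}.
\]
\end{ex}

\section{Representations} \label{sec:Rep}

\subsection{Induced Modules}

All the irreducibility statements that we need come from one contraction argument.

\begin{lem} \label{lem:Contr}
Let $\tl=\bigoplus_{n\in\ZZ}\tl_n$ be a graded Lie superalgebra with each $\tl_n$ finite-dimensional. Let $N$ be a finite-dimensional $\tl_0\otimes A$-module whose composition factors under $\tl_0\theta^{p-1}$ are one-dimensional, all with the same character $\chi$. Suppose that
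\[
\tl_n\times\tl_{-n}\to\CC,\qquad(x,y)\mapsto\chi([x,y]\theta^{p-1}),
\]
is non-degenerate for each $n>0$. Let $I(N)$ be the module induced from $\tl_{\geqslant0}\otimes A$. Then the $\tl_{>0}\otimes A$-invariants of $I(N)$ are precisely $N$. Moreover, the canonical map from $I(N)$ to the graded module coinduced from $\tl_{\leqslant0}\otimes A$ is an isomorphism.
\end{lem}

\begin{proof}
Give $\tl_n\theta^i$ the degree $p-1-2i$ if $n\neq0$, and the degree $0$ if $n=0$. We compare the degree of a non-zero bracket of $x\theta^i\in\tl_m\theta^i$ and $y\theta^j\in\tl_n\theta^j$ with the sum of their degrees.
\begin{itemize}
\item If $m$, $n$ and $m+n$ are non-zero, it is smaller by $p-1>0$.
\item If $m=-n\neq0$, it is smaller by $2(p-1-i-j)\geqslant0$.
\item If $m=0$ and $n\neq0$, it is smaller by $2i\geqslant0$.
\item If $m=n=0$, the two are equal.
\end{itemize}
We thus have a filtration of $\tl\otimes A$. In the associated graded algebra, $\tl_0\theta^{p-1}$ commutes with every $\tl_n\otimes A$ with $n\neq0$. The only surviving brackets among the latter spaces are those with $m=-n$ and $i+j=p-1$.

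By the Poincar\'e-Birkhoff-Witt theorem, $\gr I(N)=S(\tl_{<0}\otimes A)\otimes N$. On it, $\tl_{>0}\otimes A$ acts by superderivations with coefficients in $\tl_0\theta^{p-1}$. A composition series of $N$ under $\tl_0\theta^{p-1}$ filters this space by Fock spaces. On each of them, the hypothesis makes $\tl_{>0}\otimes A$ act by all the partial derivatives, so there are no invariants of positive depth. The leading term of a non-zero invariant of $I(N)$ of positive depth would be such an invariant in $\gr I(N)$. This proves the first claim.

The kernel of the canonical map is a graded submodule that meets $N$ trivially, so it is zero. The source and target have the same graded dimension.
\end{proof}

In case (B), let $K(N)$ be the \emph{Kac module} induced from a finite-dimensional $\ta^0$-module $N$, with $\ta^1$ acting on $N$ as zero.

\begin{prop} \label{prop:Ind}
If $\eps$ is non-resonant, then $M\mapsto\wh M$ is an equivalence $\Rep_\eps\ta\to\KL_\eps$, and the contragredient of $\wh M$ is $\wh M{}'\cong\wh{M^*}$. In case (B), if $\eps\neq0$, then $K\colon\Rep_\eps\ta^0\to\Rep_\eps\ta$ is an equivalence.
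\end{prop}

\begin{proof}
Take for $\tl$ the loop superalgebra of $\g$, centrally extended by the dual of the space of invariant forms. Let the $\theta^i$-multiples of the centre act through $\kappa_i$, so that we are dealing with $\wh\ta$-modules. We may assume that $M$ has a single parameter $\xi$. The odd part of $\g\theta^{p-1}$ acts as zero on the composition factors under $\g\theta^{p-1}$, so the $n$-th pairing is
\[
\kappa(\xi,[x,y])+n\kappa(x,y)=\kappa\bigl((n+\eps\ad z)x,y\bigr).
\]
This is non-degenerate for all $n>0$ when $\eps$ is non-resonant. Lemma~\ref{lem:Contr} then shows that induction is fully faithful and that $\wh M$ is coinduced. The latter gives the contragredient.

Now take $0\neq W\in\KL_\eps$, and let $M$ be a generalised $L_0$-eigenspace whose eigenvalue has minimal real part. The inclusion of $M$ induces a map $\wh M\to W$. The projection onto $M$ induces a map from $W$ to the coinduced module. Their composite is the isomorphism of Lemma~\ref{lem:Contr}, so $\wh M$ is a direct summand of $W$. Induction on $\dim W/\wh\ta_-W$ shows that $W$ is a Weyl module.

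For Kac modules, take $\tl=\g$ with its $z$-grading. The pairing is $\eps\kappa$ and the same proof applies, with $-z$ in place of $L_0$.
\end{proof}

Let $\cV_\lambda$ be the Verma module of $\wh\ta$ generated by an even highest weight vector of weight $\lambda-p\rho$. Lemma~\ref{lem:Contr}, applied to the principal grading, shows that it is irreducible if $(\lambda,\alpha)\notin\ZZ$ for every root $\alpha$ (compare \cite{W}). These are the \emph{typical} modules.

\subsection{Spectral Flow}

In case (B), let $\sigma W$ be the module obtained from $W$ by letting $X_n$, for $X\in\ta^j$, act as
\begin{equation} \label{eq:SF}
X_{n+j}+\delta_{n,0}B(z,X).
\end{equation}
Then $L_0$ acts as $L_0+z_0+\frac12B(z,z)$ \cite{Li}. In case (A), $\sigma$ is the identity.

On $U(\wh\ta_-)$, the operator $L_0\pm z_0$ gives every mode a positive degree, apart from finitely many odd modes of degree zero. Hence $\sigma^{\pm1}$ preserves $\KL$. Since $B(z,z^\vee\theta^{p-1})=1$, it maps $\KL_\eps$ onto $\KL_{\eps\pm1}$. It also follows from \eqref{eq:SF} that $(\sigma W)'\cong\sigma^{-1}(W')$. Proposition~\ref{prop:Ind} now gives the following.

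\begin{cor} \label{cor:Ab}
Every object of $\KL$ is a finite direct sum of modules $\sigma^\ell\wh M$, with $\ell\in\ZZ$ and $M$ in a non-resonant sector. In particular, objects of $\KL$ have finite length, $\KL$ is closed under contragredients, and $V$ is simple and self-contragredient.
\end{cor}

If the $C_1$-cofinite grading-restricted generalised modules of a vertex operator superalgebra are closed under contragredients, then they carry the braided tensor structure of Huang, Lepowsky and Zhang \cite{HLZ}; this is \cite[Thm.~2.25]{CMOY}. So $\KL$ is a braided tensor category. We write $\boxtimes$ for its fusion product.

\section{Modularity and Fusion} \label{sec:MF}

\subsection{Modular Transformations}

For $u\in\h_A$ and $q=e^{2\pi\ii\tau}$, put $\sch[W](u|\tau)=\str_We^{2\pi\ii u_0}q^{L_0-c_V/24}$. The Poincar\'e-Birkhoff-Witt theorem, \eqref{eq:Cas} and the product formula for $\vartheta_1$ give
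\begin{equation} \label{eq:Verma}
\sch[\cV_\lambda](u|\tau)=\frac{e^{2\pi\ii(\lambda,u)}q^{(\lambda,\lambda)/2}}{\Theta(u|\tau)^p},\qquad
\Theta(u|\tau)=\eta(\tau)^r\prod_{\alpha>0}\left(\frac{\ii\,\vartheta_1(\alpha(u)|\tau)}{\eta(\tau)}\right)^{s_\alpha}.
\end{equation}
We regard supercharacters as meromorphic functions. Fix a real form $\mathbb E$ of $\h_A$ on which $(\cdot,\cdot)$ is positive definite, with Euclidean measure $\mathrm d\mu$.

\begin{thm} \label{thm:Mod}
For every $\lambda\in\h_A$,
\begin{equation}
\sch[\cV_\lambda]\Bigl(\frac u\tau\Big|{-\frac1\tau}\Bigr)=e^{\pi\ii B(u,u)/\tau}\int_{\mathbb E}\modS(\lambda,\mu)\,\sch[\cV_\mu](u|\tau)\,\mathrm d\mu,\qquad
\modS(\lambda,\mu)=\ii^{ps}e^{-2\pi\ii(\lambda,\mu)}.
\end{equation}
The integral converges absolutely. The shift $\tau\mapsto\tau+1$ multiplies $\sch[\cV_\lambda]$ by $e^{\pi\ii(\lambda,\lambda)-\pi\ii c_V/12}$.
\end{thm}

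\begin{proof}
The last statement is clear. We have $\eta(-1/\tau)=\sqrt{-\ii\tau}\,\eta(\tau)$ and
\[
\vartheta_1(x/\tau|{-1/\tau})=-\ii\sqrt{-\ii\tau}\,e^{\pi\ii x^2/\tau}\vartheta_1(x|\tau).
\]
As $p\sum_{\alpha>0}s_\alpha\alpha(u)^2=\frac12\Kil_\ta(u,u)=(u,u)-B(u,u)$, it follows that
\[
\Theta(u/\tau|{-1/\tau})^{-p}=\ii^{ps}(-\ii\tau)^{-pr/2}e^{\pi\ii[B(u,u)-(u,u)]/\tau}\,\Theta(u|\tau)^{-p}.
\]
Since $\dim\mathbb E=pr$, we also have the Gaussian integral
\[
\int_{\mathbb E}e^{2\pi\ii(\mu,u-\lambda)}q^{(\mu,\mu)/2}\,\mathrm d\mu=(-\ii\tau)^{-pr/2}e^{-\pi\ii(u-\lambda,u-\lambda)/\tau}.
\]
Substituting both into \eqref{eq:Verma} gives the result.
\end{proof}

In the setting of Example~\ref{ex:GL} with $p=2$, this is the kernel of \cite[Thm.~6]{BR}. The extra factor $\ii^{ps}=-1$ comes from rotating two of their four real integration variables onto $\mathbb E$.

To pass to $\KL$, put $D(u)=\prod_{\alpha>0}\bigl(2\ii\sin\pi\alpha(u)\bigr)^{s_\alpha}$. For a finite-dimensional module $M$, let $\sch_M(u)=\str_Me^{2\pi\ii u}$ and define integers $n_M(\lambda)$ by
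\begin{equation}
\sch_M(u)D(u)^p=\sum_\lambda n_M(\lambda)e^{2\pi\ii(\lambda,u)}.
\end{equation}
Here denominators are expanded in the region where $\operatorname{Im}\alpha(u)<0$ for the odd positive roots $\alpha$.

\begin{prop} \label{prop:Exp}
Let $W=\sigma^\ell\wh M$ with $M\in\Rep_\eps\ta$ and $\eps$ non-resonant. If $u+\ell\tau z$ lies in the above region, then
\begin{equation} \label{eq:Exp}
\sch[W](u|\tau)=(-1)^{\ell d}\sum_\lambda n_M(\lambda)\sch[\cV_{\lambda+\ell z}](u|\tau).
\end{equation}
The sum is finite if $\eps\neq0$ or if $\g$ is a Lie algebra.
\end{prop}

\begin{proof}
By additivity, we may take $M$ simple, of highest weight $\lambda_0-p\rho$. Then
\[
\sch[\wh M]=q^{(\lambda_0,\lambda_0)/2}\sch_MD^p\Theta^{-p}.
\]
Each $\lambda$ with $n_M(\lambda)\neq0$ is $\lambda_0-\nu$ with $\nu$ in the root lattice, and \eqref{eq:Orth} gives $(\lambda,\lambda)=(\lambda_0,\lambda_0)-2\eps\nu(z)$. The last term vanishes if $\eps=0$. If $\eps\neq0$, then $M=K(N)$ with $N$ simple, and $\sch_M$ cancels the odd factors of $D^p$. The sum is then finite and $\nu(z)=0$ throughout. This proves the case $\ell=0$.

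By \eqref{eq:SF}, spectral flow replaces a supercharacter $f(u|\tau)$ by
\[
e^{2\pi\ii B(z,u)}q^{B(z,z)/2}f(u+\tau z|\tau).
\]
The identity $\vartheta_1(x+\tau|\tau)=-q^{-1/2}e^{-2\pi\ii x}\vartheta_1(x|\tau)$ shows that shifting $u$ by $\tau z$ multiplies $\Theta^{-p}$ by $(-1)^de^{\pi\ii\Kil_\ta(z,u)}q^{\Kil_\ta(z,z)/4}$. Thus $\sch[\cV_\lambda]$ is replaced by $(-1)^d\sch[\cV_{\lambda+z}]$.
\end{proof}

Following \cite{BR}, we apply Theorem~\ref{thm:Mod} to \eqref{eq:Exp} term by term and define the \emph{S-matrix entry} of $W$ by summing the kernels. The sum converges when $-\mu$ is in the above region, and equals
\begin{equation} \label{eq:SW}
\modS[W](\mu)=\ii^{ps}(-1)^{\ell d}e^{-2\pi\ii\ell(z,\mu)}\sch_M(-\mu)\,D(-\mu)^p.
\end{equation}
This does not depend on how $W$ is written as $\sigma^\ell\wh M$. Indeed, in integer sectors there is no choice, and in the others \eqref{eq:Exp} is a finite sum of linearly independent functions. We extend $\modS[\cdot]$ additively to $\KL$.

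\subsection{Fusion}

By the definition of $\boxtimes$ through $P(1)$-intertwining maps \cite{HLZ}, the space $\Hom(W_1\boxtimes W_2,W_3')$ consists of the three-point blocks. For an affine vertex superalgebra, it suffices to impose invariance under the currents (see \cite{Zh} and \cite[Ch.~9]{FBZ}). So, naturally in the $W_i$,
\begin{equation} \label{eq:Blocks}
\Hom(W_1\boxtimes W_2,W_3')\cong\Hom_{\ta\otimes\mathcal O}(W_1\otimes W_2\otimes W_3,\CC),\qquad\mathcal O=\CC[t^{\pm1},(t-1)^{-1}].
\end{equation}
Here $\ta\otimes\mathcal O$ acts on $W_1$, $W_2$ and $W_3$ through its Laurent expansions at $1$, $0$ and $\infty$.

\begin{thm} \label{thm:Fus}
There are natural isomorphisms $\sigma^{\ell_1}W_1\boxtimes\sigma^{\ell_2}W_2\cong\sigma^{\ell_1+\ell_2}(W_1\boxtimes W_2)$ for all $W_1,W_2\in\KL$. If $M_i\in\Rep_{\eps_i}\ta$, with $\eps_1$, $\eps_2$ and $\eps_1+\eps_2$ non-resonant, then naturally
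\begin{equation} \label{eq:Fus}
\sigma^{\ell_1}\wh{M_1}\boxtimes\sigma^{\ell_2}\wh{M_2}\cong\sigma^{\ell_1+\ell_2}\,\wh{M_1\otimes M_2}.
\end{equation}
Every pair of indecomposable objects of $\KL$ can be put in this form. In particular, fusion is exact, and the product of two non-zero objects is non-zero.
\end{thm}

\begin{proof}
For $P\in\{0,1,\infty\}$, the formula
\[
\phi_P(Xf)=Xt^jf+B(z,X)\Res_P(f\,\mathrm dt/t)\qquad(X\in\ta^j)
\]
defines an automorphism of the affine superalgebra at $P$. This follows from $B(z,[X,Y])=jB(X,Y)$. For $f\in\mathcal O$, the three residues add up to zero. Twisting each module by its $\phi_P$ therefore leaves the right side of \eqref{eq:Blocks} unchanged.

Twisting by $\phi_0$ is $\sigma$ and twisting by $\phi_\infty$ is $\sigma^{-1}$. The automorphism $\phi_1$ is $\exp\ad(z\log t)$. It is implemented on $W_1$ by the exponential of $\sum_{n\geqslant1}(-1)^{n-1}z_n/n$, which is locally nilpotent. As $(\sigma^{-1}W_3)'\cong\sigma(W_3')$, we obtain
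\[
\Hom(W_1\boxtimes\sigma W_2,\sigma(W_3'))\cong\Hom(W_1\boxtimes W_2,W_3').
\]
Yoneda's lemma and the braiding now give the first claim.

Next, any three principal parts at $0,1,\infty$ are those of an element of $\mathcal O$, unique up to a constant. By Frobenius reciprocity, as in \cite{KaLu}, restriction identifies the blocks of three Weyl modules with $\Hom_\ta(M_1\otimes M_2\otimes M_3,\CC)$. Invariance under $z^\vee\theta^{p-1}$ shows that $\wh{M_1}\boxtimes\wh{M_2}$ lies in the sector $\eps_1+\eps_2$. By Proposition~\ref{prop:Ind}, every object of that sector is of the form $\wh M\cong(\wh{M^*})'$, and
\[
\Hom(\wh{M_1}\boxtimes\wh{M_2},\wh M)\cong\Hom_\ta(M_1\otimes M_2,M)\cong\Hom(\wh{M_1\otimes M_2},\wh M).
\]
This proves \eqref{eq:Fus}.

Finally, spectral flow lets us arrange that $-\frac12\leqslant\operatorname{Re}\eps_1<\frac12$ and $-\frac12<\operatorname{Re}\eps_2\leqslant\frac12$. The three sectors are then non-resonant.
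\end{proof}

\subsection{The Verlinde Formula}

Since fusion is exact, $\KL$ has a Grothendieck ring. Supercharacters are defined on its quotient $\mathrm{Gr}$ by the relations $[\Pi W]=-[W]$.

\begin{thm} \label{thm:Ver}
For all $W_1,W_2\in\KL$,
\begin{equation} \label{eq:Ver}
\modS[W_1\boxtimes W_2]=\frac{\modS[W_1]\,\modS[W_2]}{\modS[V]}.
\end{equation}
The map $[W]\mapsto\modS[W]/\modS[V]$ is an injective ring homomorphism from $\mathrm{Gr}$ to the finite exponential sums on $\h_A$.
\end{thm}

\begin{proof}
By \eqref{eq:SW}, the ratio for $W=\sigma^\ell\wh M$ is $(-1)^{\ell d}e^{-2\pi\ii\ell(z,\mu)}\sch_M(-\mu)$. This is additive on exact sequences, and it is multiplicative by \eqref{eq:Fus}.

For injectivity, write each simple object as $\sigma^\ell\wh L$, where $L$ is simple and its sector $\eps$ satisfies $-\frac12<\operatorname{Re}\eps\leqslant\frac12$. The leading exponent of the ratio is $\Lambda+\ell z$, where $\Lambda$ is the highest weight of $L$. In case (B), its value on $z^\vee\theta^{p-1}$ is $\eps+\ell$, which determines $\ell$; in case (A), $\ell$ plays no role. The exponent therefore determines $\Lambda$, and hence the simple object up to parity. Sums with distinct leading exponents are linearly independent.
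\end{proof}

Expanding \eqref{eq:Ver} in the functions $\modS(\lambda,\cdot)$ shows that the coefficient of $\modS(\lambda,\cdot)$ on the right is the coefficient of $\sch[\cV_\lambda]$ in $\sch[W_1\boxtimes W_2]$. The continuum Verlinde integral of \cite{BR} is the Fourier inversion that extracts this coefficient.

In case (B), the parity of a vector in a product of two simple objects is determined by its $z_0$-eigenvalue. No cancellation between $W$ and $\Pi W$ can then occur, and \eqref{eq:Ver} gives the composition multiplicities themselves.

\section{The Kazhdan-Lusztig Correspondence} \label{sec:KL}

\subsection{The Drinfeld Category}

The weights of an indecomposable module in $\Rep_0\ta$ lie in one coset of the root lattice. By \eqref{eq:Orth} and \eqref{eq:Cas}, $C$ has a single eigenvalue on any module in $\Rep_0\ta$ with this property. Hence $\Omega$ has a single eigenvalue on a tensor product of two indecomposables. The Knizhnik-Zamolodchikov equation
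\begin{equation} \label{eq:KZ}
\mathrm dG=G\,\bigl(\Omega_{12}\,\mathrm d\log(x_1-x_2)+\Omega_{13}\,\mathrm d\log x_1+\Omega_{23}\,\mathrm d\log x_2\bigr)
\end{equation}
therefore has unique solutions on $x_1>x_2>0$, valued in the endomorphisms of $M_1\otimes M_2\otimes M_3$, of the form
\[
G_{23}=x_1^{\Omega_{12}+\Omega_{13}}x_2^{\Omega_{23}}(1+\cdots),\qquad
G_{12}=x_2^{\Omega_{13}+\Omega_{23}}(x_1-x_2)^{\Omega_{12}}(1+\cdots).
\]
The dots denote power series without constant term in $x_2/x_1$ and in $(x_1-x_2)/x_2$, respectively.

The \emph{Drinfeld category} $\mathcal D(\ta)$ \cite{Dr} is $\Rep_0\ta$ with its usual tensor product, the associator $G_{12}G_{23}^{-1}$, and the braiding $R$ given by $e^{\pi\ii\Omega}$ followed by the graded flip. If the $\Omega_{ij}$ commute, the associator is the identity.

\begin{thm} \label{thm:Dr}
Induction is a braided equivalence $\mathcal D(\ta)\to\KL_0$. In case (A), therefore, $\KL\simeq\mathcal D(\ta)$.
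\end{thm}

\begin{proof}
Let $\cY$ be the intertwining operator that realises \eqref{eq:Fus} with $\ell_1=\ell_2=0$. By $L_0$-covariance, the depth $n$ component of $\cY(m_1,x)m_2$ is $x^{n+\Omega}$ applied to a vector independent of $x$. For $n=0$, that vector is $m_1\otimes m_2$.

The depth zero components of $\cY(m_1,x_1)\cY(m_2,x_2)m_3$ and $\cY(\cY(m_1,x_1-x_2)m_2,x_2)m_3$ thus have the shapes of $G_{23}$ and $G_{12}$. They satisfy \eqref{eq:KZ}, by the Sugawara formula for $L_{-1}$, so they equal $G_{23}$ and $G_{12}$. The associativity isomorphism carries the product to the iterate. It is therefore induced from $G_{12}G_{23}^{-1}$.

The braiding carries $\cY(m_1,x)m_2$ to $e^{xL_{-1}}\cY(m_2,e^{\pi\ii}x)m_1$, with the parity sign. At depth zero, this is $R$.
\end{proof}

The next result is an instance of McRae's recent rigidity theorem \cite{McR}. Theorem~\ref{thm:Fus} allows a short direct proof.

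\begin{prop} \label{prop:Rigid}
The category $\KL$ is rigid, with duals given by contragredients.
\end{prop}

\begin{proof}
Since $V\cong V'$, the category has internal homs $[X,Y]=(X\boxtimes Y')'$ \cite{ALSW}. Consider the canonical maps $\eta_{X,Y}\colon Y\boxtimes X'\to[X,Y]$. As in any closed monoidal category, $X$ is rigid if $\eta_{X,X}$ is invertible, $\eta_{X,Y}$ is invertible if $Y$ is rigid, and $\eta_{X,Z\boxtimes Y}$ factors through $1_Z\boxtimes\eta_{X,Y}$. Both sides of $\eta_{X,Y}$ are exact in $Y$, so it suffices to prove invertibility for simple $Y=\sigma^\ell\wh L$.

The ideal $\g\otimes\theta A$ contains its orthogonal complement, so $\Omega$ vanishes on tensor products of modules pulled back from $\g$. By Theorem~\ref{thm:Dr}, the Weyl modules of such modules are rigid.

Each element of $\g_{\bar0}\otimes\theta A$ is $\ad$-nilpotent, so it has a single eigenvalue on $L$ and is nilpotent on $L^*\otimes L$. By Engel's theorem, every composition factor of $L^*\otimes L$ is pulled back from $\g$. Hence $\eta_{X,Y'\boxtimes Y}$ is invertible. It follows that $1_{Y'}\boxtimes\eta_{X,Y}$ is injective, and so is $\eta_{X,Y}$ by Theorem~\ref{thm:Fus}. Its source and target have the same length, by \eqref{eq:Fus}.
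\end{proof}

\subsection{Free Fermions}

For the rest of this section, we are in case (B). Let $V^0$ be the affine vertex algebra of $\ta^0$, with currents $J^0(X)$, at the level
\[
B(X,Y)-\tr_{\ta^1}(\ad X\ad Y).
\]
Its shifted form is the restriction of $(\cdot,\cdot)$. As $\g_{\bar0}$ is of class (A), its Kazhdan-Lusztig category is the rigid category $\cC=\mathcal D(\ta^0)$ of all finite-dimensional $\ta^0$-modules. We write $\cC_\eps=\Rep_\eps\ta^0$, with $\eps$ still the eigenvalue of $z^\vee\theta^{p-1}$.

Choose a basis $u_i$ of $\ta^1$. Let $V_{bc}$ be generated by odd fields $b(u)$, linear in $u\in\ta^1$ and of weight $1$, and $c^i$, of weight $0$, with $[b(u_i)_\lambda c^j]=\delta_i^j$. Put $\cF=V^0\otimes V_{bc}$. Its weight zero subspace is the exterior algebra $\Ex=\bigoplus_n\Ex^n$ on the $c^i$, and $\Ex^1\cong\ta^{-1}$ as $\ta^0$-modules. For $N\in\cC$, put $G(N)=\wh N\otimes V_{bc}$, where $\wh N$ is the Weyl module of $V^0$.

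The following realisation is that of Quella and Schomerus \cite{QS}, adapted to Takiff superalgebras; see \cite{BC} for $\gl(1|1)$ and $p=2$.

\begin{lem} \label{lem:FF}
The algebra $V$ embeds in $\cF$, and $\cF\cong\wh\Ex$ as a $V$-module. The functor $G$ is a braided equivalence from $\cC$ to the category of $\cF$-modules that lie in $\KL$. For $N\in\cC_\eps$ with $\eps\notin\ZZ$, we have $G(N)\cong\wh{K(N)}$ naturally as $V$-modules.
\end{lem}

\begin{proof}
For $u\in\ta^1$, $X\in\ta^0$ and $w\in\ta^{-1}$, set $J(u)=b(u)$ and
\begin{align*}
J(X)&=J^0(X)+\sum_i{:}b([X,u_i])c^i{:}\,,\\
J(w)&=\sum_i\bigl(B(u_i,w)\,\partial c^i+c^iJ^0([u_i,w])\bigr)+\tfrac12\sum_{i,j}{:}c^ib([[u_i,w],u_j])c^j{:}\,.
\end{align*}
The relations among the $J(u)$ and $J(X)$ are standard; the fermion bilinears restore the level $B$. Since $[\ta^1,\ta^1]=0$, the expression $[[u,w],u']$ is antisymmetric in $u$ and $u'$. This gives
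\[
[b(u)_\lambda J(w)]=J([u,w])+\lambda B(u,w).
\]

Give $b$, $J^0$ and $c$ the charges $1$, $0$ and $-1$. A vector annihilated by all non-negative modes of the $b(u)$ contains no $c$, so it has non-negative charge. By the Jacobi identity and the relations already obtained, $[J(X)_\lambda J(w)]-J([X,w])$ is so annihilated. Having charge $-1$, it vanishes. The same argument then applies to $[J(w)_\lambda J(w')]$, which has charge $-2$. We obtain a homomorphism $V\to\cF$, injective because $V$ is simple.

The positive modes annihilate $N\otimes\Ex\subset G(N)$. If $\eps$ is non-resonant, the induced map $\wh{N\otimes\Ex}\to G(N)$ is injective by Lemma~\ref{lem:Contr}, and bijective by comparing graded dimensions. If also $\eps\neq0$, the same reasoning identifies $N\otimes\Ex$ with $K(N)$. Spectral flow permutes the $G(N)$, since it shifts the central character of $N$ and preserves $V_{bc}$ up to parity. So every $G(N)$ lies in $\KL$.

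It remains to compare conformal structures. Every non-zero $\ta$-submodule of $\Ex$ contains $1$, which spans the kernel of $z$. So $\Ex$, and hence $\cF$, has only scalar endomorphisms. The operators $L_0$ of $V$ and of $V^0\otimes V_{bc}$ differ by an endomorphism of $\cF$ that annihilates the vacuum. They therefore agree, and so do the two operators $L_{-1}$.

On an $\cF$-module, both differences then commute with $\cF$. On an indecomposable module of finite length, the first has a single eigenvalue, and the second vanishes because it raises weights. The two conformal vectors thus give the same modules, graded duals and intertwining operators. Finally, every module of $V_{bc}$ is a sum of copies of $V_{bc}$ and $\Pi V_{bc}$. Tensoring with $V_{bc}$ therefore identifies the modules and intertwining operators of $V^0$ with those of $\cF$.
\end{proof}

\subsection{Reconstruction}

We use the theory of extensions \cite{HKL,CKM}, applied to superalgebras as in \cite{CMY,CN}. It says that $\cF$ is a commutative algebra in $\KL$. Its modules in $\KL$ form a monoidal category $\cB$ with a right exact tensor product, and $W\mapsto\cF\boxtimes W$ is a monoidal functor $\KL\to\cB$. The local modules form the braided category of vertex algebraic $\cF$-modules, which we identify with $\cC$ by Lemma~\ref{lem:FF}. We choose conventions so that the braiding of $\KL$ descends to isomorphisms $P\otimes N\to N\otimes P$, for $P\in\cB$ and $N\in\cC$.

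\begin{lem} \label{lem:Split}
The category $\cB$ is rigid. There is an exact faithful monoidal functor $\gr\colon\cB\to\cC$ that restricts to the identity on $\cC$. In a sector $\eps\notin\ZZ$, it is the forgetful functor to $\KL_\eps$ followed by the inverse of the equivalence $G\colon\cC_\eps\to\KL_\eps$.
\end{lem}

\begin{proof}
Call the generalised eigenvalues of $z$ on an object of $\cC$ its \emph{heights}, and order $\CC$ lexicographically. Let $N\in\cC_\eps$ have height $j$, with $\eps\notin\ZZ$. By Theorem~\ref{thm:Fus}, $\cF\boxtimes G(N)$ is the Weyl module of $\Ex\otimes K(N)$. By the tensor identity, the latter is filtered by the $K(\Ex^n\otimes N)$. The heights $j-n$ of the $\Ex^n\otimes N$ are distinct, so Proposition~\ref{prop:Ind} splits the filtration:
\begin{equation} \label{eq:FG}
\cF\boxtimes G(N)\cong\bigoplus_{n=0}^dG(\Ex^n\otimes N)\qquad\text{in $\KL$.}
\end{equation}
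The unit of $\cF$ identifies $G(N)$ with the summand $n=0$.

Let $P\in\cB$ lie in the sector $\eps$. As a $V$-module, $P=\bigoplus_jG(N_j)$ with $N_j$ of height $j$. By \eqref{eq:FG}, the partial sums $P_{\leqslant j}$ are $\cF$-submodules. On $P_{\leqslant j}/P_{<j}=G(N_j)$, the action annihilates the summands of \eqref{eq:FG} with $n>0$, and the unit axiom fixes it on the summand $n=0$. There is thus only one possible action, namely the standard local one.

The integer sectors are reached by tensoring with a one-dimensional, hence invertible, object of $\cC_{1/2}$ of height $0$. So every object of $\cB$ has a finite filtration whose $j$-th quotient is local of height $j$. Objects of different heights share no composition factors. The filtration is therefore canonical, and the sum $\gr$ of its quotients is an exact faithful functor.

Put $\dim P=\dim\gr P$. Right exactness gives $\dim(P\otimes Q)\leqslant\dim P\dim Q$. Equality holds if $P$ is rigid: filter $Q$ by local modules, which are rigid, and then filter $P$. Now any $P$ fits into an exact sequence
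\[
0\to P'\to\cF\boxtimes P\to P\to0,
\]
whose middle term is rigid by Proposition~\ref{prop:Rigid}. Therefore
\[
(\dim P'+\dim P)\dim Q\leqslant\dim(P'\otimes Q)+\dim(P\otimes Q),
\]
which forces equality for $P$ as well. Being right exact and multiplicative on dimensions, the tensor product is exact.

It follows that the filtration of $P\otimes Q$ is the product filtration, so $\gr$ is monoidal. Finally, every object is the cokernel of a morphism between rigid objects. By exactness, the kernel of the dual morphism is its dual.
\end{proof}

In non-integer sectors, $\gr$ has the left adjoint $N\mapsto\cF\boxtimes G(N)$. Tensoring with an invertible object of $\cC$ provides one in the other sectors. By Beck's theorem, $\cB$ is the category of modules of the resulting monad on $\cC$. This is a Hopf monad because both categories are rigid, and the inclusion $\cC\subset\cB$ gives it an augmentation.

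By \cite[Sec.~5]{BLV}, an augmented Hopf monad has the form $H\otimes-$, for a Hopf algebra $H$ in the Drinfeld centre of $\cC$. Here the local modules are those with trivial action. The isomorphisms $P\otimes N\to N\otimes P$ in $\cB$ become the braiding $R$ under $\gr$, so $R_{H,N}$ is $H$-linear when $N$ is trivial. Evaluating this condition on the unit of $H$ shows that the half-braiding of $H$ is $R_{H,-}$. Thus $H$ is a Hopf algebra in the braided category $\cC$, and $\cB$ is its category of modules in $\cC$.

Taking $N$ one-dimensional in \eqref{eq:FG} gives $H\cong\Ex$ as an object. Morphisms preserve heights, so $H$ is a connected graded Hopf algebra, with
\begin{equation}
H_1\cong\ta^{-1},\qquad\dim H_n=\binom dn.
\end{equation}

By \cite[Thm.~3.7]{CLR}, the functor $\cF\boxtimes-$ lifts to a braided monoidal functor from $\KL$ to the centre of $\cB$ relative to $\cC$. By \cite[Prop.~3.36]{La}, this relative centre is the category $\YD$ of Yetter-Drinfeld modules over $H$ in $\cC$. We write $\Phi\colon\KL\to\YD$ for the lift. It preserves sectors.

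Recall that a connected graded Hopf algebra is the \emph{Nichols algebra} of $H_1$ when, for each $n$, the product $H_1^{\otimes n}\to H_n$ is surjective and the coproduct $H_n\to H_1^{\otimes n}$ is injective.

\begin{thm} \label{thm:KL}
In case (B), $H$ is the Nichols algebra $\mathfrak B$ of the odd object $\ta^{-1}$ in $\mathcal D(\ta^0)$. It has Hilbert series $(1+y)^d$, and $\Phi$ is an equivalence of braided tensor categories
\begin{equation}
\KL\simeq{}^{\mathfrak B}_{\mathfrak B}\YD\bigl(\mathcal D(\ta^0)\bigr).
\end{equation}
\end{thm}

\begin{proof}
\emph{Degeneration.} Let $L_1$ and $L_2$ be simple $\ta^0$-modules. On them, the centre of $\ta^0$ acts by scalars and $[\g_{\bar0},\g_{\bar0}]\otimes\theta A$ acts as zero. The tensor $\Omega$ of $\ta^0$ therefore acts on $L_1\otimes L_2$ as the scalar $(\lambda_1,\lambda_2)$, where $\lambda_i$ is any weight of $L_i$.

Let $N\in\cC_\eps$, and filter $H_1^{\otimes n}\otimes N$ using composition series of its factors. Associators and braidings preserve these filtrations. On the associated graded spaces, the associators become trivial. By \eqref{eq:Orth}, the braiding of $H_1$ with itself becomes the graded flip, and the double braiding of $H_1$ with $N$ becomes $e^{-2\pi\ii\eps}$. We shall use the fact that the rank of a filtered map is at least that of its associated graded map.

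\emph{The Nichols algebra.} The composite $H_1^{\otimes n}\to H_n\to H_1^{\otimes n}$ is the braided symmetriser, because $H_1$ is primitive. As $H_1$ is odd, it degenerates to the ordinary antisymmetriser, of rank $\binom dn=\dim H_n$. The first map is therefore surjective and the second injective. Hence $H=\mathfrak B$.

\emph{Non-integer sectors.} Let $\eps\notin\ZZ$ and let $N\in\cC_\eps$ have a single height. As an $H$-module, $\Phi G(N)$ is the free module $H\otimes N$. Its top part $N$ is coinvariant, since the coaction preserves heights. The Yetter-Drinfeld condition determines the coaction on $H\otimes N$ from that on $N$, so
\begin{equation} \label{eq:Univ}
\Hom_{\YD}(\Phi G(N),Q)=\Hom_\cC(N,Q^{\mathrm{co}}),
\end{equation}
where $Q^{\mathrm{co}}$ denotes the coinvariants of $Q$.

Let $\mathsf f\colon H_1\otimes Q\to Q$ and $\mathsf e\colon Q\to H_1\otimes Q$ be the degree one parts of the action and coaction. In degree one, the Yetter-Drinfeld condition reads
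\begin{equation} \label{eq:YD}
\mathsf e\mathsf f=1-R_{Q,H_1}R_{H_1,Q}+(1\otimes\mathsf f)(R_{H_1,H_1}\otimes1)(1\otimes\mathsf e).
\end{equation}
Take $Q=\Phi G(N)$. Using \eqref{eq:YD}, naturality of $R$ and $\mathsf e|_N=0$, we can express
\[
\mathsf e^n\mathsf f^n\colon H_1^{\otimes n}\otimes N\to H_n\otimes N\to H_1^{\otimes n}\otimes N
\]
in terms of associators and braidings alone. By induction on $n$, it degenerates to $(1-e^{-2\pi\ii\eps})^n$ times the antisymmetriser. Its rank is thus at least $\dim(H_n\otimes N)$, so $\mathsf e^n$ is injective on $H_n\otimes N$.

Consequently $\Phi G(N)^{\mathrm{co}}=N$, and \eqref{eq:Univ} shows that $\Phi G$ is fully faithful on $\cC_\eps$. Moreover, the comodule map from $\Phi G(N)$ to the cofree comodule $H\otimes N$, induced by the projection onto $N$, has no coinvariants in its kernel. It is therefore injective, and bijective by dimension.

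Now let $0\neq Q\in\YD_\eps$, and let $N$ be its summand of greatest height in $\cC$. Then $N\subset Q^{\mathrm{co}}$, which gives a morphism $\Phi G(N)\to Q$. The projection $Q\to N$ gives a comodule map from $Q$ to the cofree comodule, and the composite is the isomorphism just obtained. So $\Phi G(N)$ is a subobject of $Q$ that splits off as a comodule.

By induction, $Q$ is a sum of cofree comodules, whence $\dim Q=\dim H\dim Q^{\mathrm{co}}$. The map $\Phi G(Q^{\mathrm{co}})\to Q$ has no coinvariants in its kernel, so it is an isomorphism. Thus $\Phi$ is an equivalence in the sector $\eps$.

\emph{Integer sectors.} Choose $0\neq T\in\KL_{1/2}$ and let $\ell\in\ZZ$. The functors
\[
T\boxtimes-\colon\KL_\ell\to\KL_{\ell+1/2},\qquad\Phi(T)\otimes-\colon\YD_\ell\to\YD_{\ell+1/2}
\]
are exact and faithful. They have left adjoints, given by tensoring with $T'$ and $\Phi(T')$. By Beck's theorem, both are monadic. Being monoidal, $\Phi$ identifies the two monads, and it is an equivalence in the sector $\ell+\frac12$. It is therefore an equivalence in the sector $\ell$.
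\end{proof}

\section{The Takiff Superalgebras of $\gl(1|1)$} \label{sec:GL}

We return to Example~\ref{ex:GL}, where every highest weight module lies in $\KL$. Theorem~\ref{thm:Fus} proves the fusion conjecture of \cite[Sec.~4.5]{BR}. Together with the finite-dimensional tensor products \cite[Prop.~3]{BR}, it removes the Verlinde hypothesis from \cite[Prop.~9 and Thm.~10]{BR}.

One detail differs. For $p=2$, \eqref{eq:SW} gives $\modS[V]=1/\bigl(4\sin^2(\pi\tilde e/\tilde k)\bigr)$, where \cite{BR} has a cosine. The reason is that we keep track of the alternating parities of the Verma modules in the resolution of $V$. The fusion rules, with parity forgotten, are unaffected.

At any order, a typical module is $\cV_\lambda=G(\CC_{\lambda-p\rho})$. Suppose that two typical modules have sectors with $\eps_1+\eps_2\notin\ZZ$. The argument that gave \eqref{eq:FG} yields
\begin{equation}
\cV_{\lambda_1}\boxtimes\cV_{\lambda_2}\cong\bigoplus_{j=0}^pG\bigl(\Ex^j\otimes\CC_{\lambda_1+\lambda_2-2p\rho}\bigr).
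\end{equation}
Here $\Ex^j$ is the space of antisymmetric polynomials in $j$ variables, modulo $p$-th powers. On it, $\mathsf E\otimes A$ acts as zero and $-\mathsf N\theta^i$ acts as the $i$-th power sum. This is the regular representation of the cohomology ring of the Grassmannian $\mathrm{Gr}(j,p)$. The $j$-th summand is therefore indecomposable, of length $\binom pj$, with that ring as its endomorphism algebra. For $p=2$, the middle summand is the self-extension found in \cite{BR}.

Theorem~\ref{thm:KL} also becomes completely explicit. As $\ta^0$ is abelian, the associator of $\cC$ is trivial. The braiding of $H_1=\psi^-\otimes A$ with itself is exactly the graded flip, so $\mathfrak B$ is an exterior algebra.

Define $\mathsf k\colon A\to\CC$ by $\mathsf k(\theta^i)=k_i$, and the $A$-valued central element $\mathbf E$ by $\mathsf k(a\mathbf E)=\mathsf E\otimes a$. The double braiding on $H_1\otimes Q$ is multiplication by $e^{-2\pi\ii\mathbf E}$. Writing \eqref{eq:YD} in components gives the following.

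\begin{cor}
For $\g=\gl(1|1)$ and any $p\geqslant2$, the category $\KL$ is equivalent to the category of finite-dimensional modules of the superalgebra generated by the abelian Lie algebra $\ta^0$ and odd elements $\Psi^\pm(a)$, linear in $a\in A$. The relations are that $\mathsf E\otimes A$ is central and
\begin{gather*}
[\mathsf N\otimes a,\Psi^\pm(b)]=\pm\Psi^\pm(ab),\qquad\{\Psi^\pm(a),\Psi^\pm(b)\}=0,\\
\{\Psi^+(a),\Psi^-(b)\}=\mathsf k\bigl(ab\,(1-e^{-2\pi\ii\mathbf E})\bigr).
\end{gather*}
The equivalence is braided when these modules are given their Yetter-Drinfeld tensor product and braiding.
\end{cor}

\section{Conclusions}

We have extended the modular transformation theorem of \cite{BR} from a single example to all basic classical Lie superalgebras, all orders and all non-critical levels. On the Kazhdan-Lusztig category, the Verlinde formula and the fusion rules now hold unconditionally, and the braided tensor category itself has been described in finite-dimensional terms.

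Two limitations should be stated. First, when the expansion \eqref{eq:Exp} is infinite, the S-transform is taken term by term, as in \cite{BR}; we do not claim that the sum may be moved inside the integral over $\mathbb E$. Second, when $\g_{\bar0}$ is non-abelian, the Verma modules of Theorem~\ref{thm:Mod} have infinite-dimensional spaces of ground states and lie outside $\KL$. They serve here as a basis for supercharacters. Their fusion, and that of the relaxed highest weight modules anticipated in \cite{BR} for $\mathfrak{sl}(2)$, is not treated in this paper.

\end{document}
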